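\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\vS}{\vec{S}}

\title{Gray tensor products and symmetric tensor products of \((\infty,n)\)-categories}
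\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N70, 18M05, 55Q50}

\begin{document}
\begin{abstract}
We prove that for \(4\leq n\leq\omega\) the \(\infty\)-category of \((\infty,n)\)-categories carries a proper class of pairwise inequivalent closed symmetric monoidal structures. They are obtained by decorating functors of several variables with idempotent \(4\)-cells. We then show that no symmetric product can take the place of the Gray product. If a closed \(\EE_d\)-monoidal structure squares the directed \(p\)-sphere to the directed \(2p\)-sphere, for a single \(p\geq 1\), then \(d\) is at most the Radon--Hurwitz number of \(p\).
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

To choose a closed monoidal structure on higher categories is to choose a notion of transformation between functors. For ordinary categories there is very little choice. Foltz, Lair and Kelly~\cite{FLK} showed that there are exactly two such structures, the cartesian product and the funny product, and only the first respects equivalences. In dimension two one meets in addition the Gray tensor products, which govern pseudo, lax and oplax transformations. The pseudo version is equivalent to the cartesian product, while the other two are not symmetric.

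The same picture has emerged for \((\infty,n)\)-categories. Gagna, Harpaz and Lanari~\cite{GHL} showed that the Gray product is a closed monoidal structure on \((\infty,2)\)-categories, and began to compare it with the product used by Gaitsgory and Rozenblyum~\cite{GR}. That comparison was completed by Abell\'an~\cite{Abellan}; see~\cite{LR} for an account of all the models. Campion~\cite{Campion} gave a model-independent construction in every dimension. The closed monoidal structures in common use are thus the cartesian product and the Gray product with its duals. This raises two questions. Can one list all closed monoidal structures, as in~\cite{FLK}? And is there a \emph{commutative} tensor product other than the cartesian one, perhaps one which can replace the Gray product?

In this paper we answer both questions for \(4\leq n\leq\omega\). To every set \(S\) we attach a closed symmetric monoidal structure \(\otimes_S\) on the \(\infty\)-category \(\Cat_n\) of \((\infty,n)\)-categories (Theorem~\ref{t:main}). It is cartesian only when \(S\) is empty, and these structures fall into a proper class of equivalence classes (Corollary~\ref{c:class}). Hence there is no list, even if one only asks for the symmetric structures.

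On the other hand, no symmetric structure can multiply cells in the way the Gray product does. The Gray smash product of the directed spheres \(\vS^p\) and \(\vS^q\) is \(\vS^{p+q}\). We prove that if \(\vS^p\wedge\vS^p\simeq\vS^{2p}\) holds in a closed \(\EE_d\)-monoidal structure, for just one \(p\geq1\), then the sphere \(S^{p-1}\) admits \(d-1\) linearly independent vector fields (Theorem~\ref{t:bound}).

Questions of this kind have been studied before. Bourke and Gurski~\cite{BG} used the method of~\cite{FLK} to constrain the tensor products of Gray-categories. Campion and Maehara~\cite{CM,Campion} characterize the Gray product among closed monoidal structures by its values on all cubes. Masuda~\cite{Masuda} traces its non-commutativity to a Koszul sign rule for \(\vS^1\). This sign is what our obstruction reduces to when \(p\) is odd; for even \(p\) there is no sign, and we use Adams' theorem instead. Our construction borrows three ideas. As in~\cite{GHL,GR}, we describe a tensor product through the maps out of it, starting from the cartesian product. Our internal homs are non-additive relatives of the linear extensions of Baues and Wirsching~\cite{BW}, with coefficients indexed by \(2\)-cells as in~\cite{HNP}. The rigidity of idempotents on which everything rests is a variant of that of the idempotent objects of~\cite[\S4.8.2]{HA}.

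Two things are not settled here. The construction needs non-invertible \(4\)-cells, and gives nothing new for \(n\leq3\). We also do not prove that the bound on \(d\) is attained for even \(p\).

The paper has three sections. In \S\ref{sec:prelim} we set up notation and record two general facts about closed monoidal structures. In \S\ref{sec:decorated} we study central idempotents, use them to define decorated functors, and prove the main theorem. The last section, \S\ref{sec:spheres}, deals with directed spheres and the bound on commutativity.

\section{Preliminaries}\label{sec:prelim}

\begin{notate}
For \(0\leq n\leq\omega\) we write \(\Cat_n\) for the \(\infty\)-category of small \((\infty,n)\)-categories, which we call \emph{\(n\)-categories}. Here \(\Cat_\omega\) is the limit of the \(\Cat_n\) along the core functors, and we put \(\omega-2=\omega\). Each \(\Cat_n\) is presentable and cartesian closed, with internal hom \(\Fun\), and is closed in \(\Cat_\omega\) under limits and colimits. We write \(\Sigma Y\) for the category with two objects \(0,1\) and hom-object \(Y\) from \(0\) to \(1\), and \(D_k=\Sigma^k[0]\) for the \(k\)-globe. Joyal's category \(\Theta_n\) is dense in \(\Cat_n\), and its objects are iterated pushouts of globes.
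\end{notate}

\subsection{Higher categories and their 2-cells}

We will need the hom-objects of \(\Fun(\Sigma Y,D)\). For \(F,G\colon\Sigma Y\to D\) they are given by
\begin{equation}\label{e:end}
\Fun(\Sigma Y,D)(F,G)\simeq D(F0,G0)\times_{\Fun(Y,D(F0,G1))}D(F1,G1),
\end{equation}
where the two maps are the whiskerings. This is dual to the pushout decomposition of \(\Sigma X\times\Sigma Y\), see~\cite[\S4]{Rezk}.

For \(n\geq2\) we identify \(n\)-categories with complete \(2\)-fold Segal objects in \(\Cat_{n-2}\) (see~\cite{Haugseng}, and~\cite{Goldthorpe} for \(n=\omega\)). Thus an \(n\)-category is a bisimplicial object \(A_{k,m}\) of \(\Cat_{n-2}\) which is Segal in both variables, for which \(A_{0,\bullet}\) is constant and each \(A_{k,0}\) is a space, and which is complete. Completeness means that the Segal space \(A_{\bullet,0}\) and the core of \(A_{1,\bullet}\) are complete. Products are computed levelwise.

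\begin{define}
Let \(A\) be an \(n\)-category and let \(X\in\Cat_{n-2}\). A \emph{family of \(2\)-cells} of \(A\) is a functor \(X\to A_{1,1}\). A \emph{grid} of shape \((k,m)\) is a functor \(\Gamma\colon X\to A_{k,m}\). It consists of \(k\) horizontally composable columns, each made of \(m\) vertically composable families. We write \(\Gamma_c\) for the family in position \(c\), and \(|\Gamma|\) for the composite family.
\end{define}

If \(km>0\) then \(A_{k,m}\) is an iterated fibre product of \(km\) copies of \(A_{1,1}\) over spaces. If \(km=0\) then a grid has no positions, and its composite is a family of identities. We write \(\circ\) for vertical composition and use juxtaposition for whiskering by \(1\)-cells.

\subsection{Closed monoidal structures}

By a \emph{closed \(\EE_d\)-monoidal structure} on \(\Cat_n\), where \(1\leq d\leq\infty\), we mean an \(\EE_d\)-monoidal structure whose tensor product preserves colimits in each variable. Two structures are \emph{equivalent} if there is a monoidal equivalence between them. Its underlying functor need not be the identity.

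\begin{lemma}\label{l:unit}
The unit \(U\) of any closed monoidal structure on \(\Cat_n\) is terminal.
\end{lemma}
\begin{proof}
By density, the endomorphisms of the identity functor of \(\Cat_n\) may be computed on \(\Theta_n\), where mapping spaces are discrete. Such an endomorphism is the identity on \(D_0\), then on each \(D_k\) by induction since it fixes the boundary, and hence on all of \(\Theta_n\). So \(\End(\id)\) is contractible, and so is its retract \(\Map(U,U)\). Now \(U\) is not empty, since \(X\otimes\emptyset\simeq\emptyset\) for all \(X\). A constant endomorphism of \(U\) is homotopic to the identity, and so \(U\) is a retract of the point.
\end{proof}

We will produce symmetric monoidal structures from the following standard criterion.

\begin{lemma}\label{l:criterion}
Let \(\Op\) be an \(\infty\)-operad with underlying \(\infty\)-category \(\Cat_n\). Suppose that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
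\item each functor \(\Mul_\Op(A_1,\dots,A_r;-)\), \(r\geq0\), is corepresentable;
\item for all \(B,C\) there are an object \([B,C]\) and an operation \(([B,C],B)\to C\), composition with which gives equivalences
\[\Mul_\Op(A_1,\dots,A_r;[B,C])\simeq\Mul_\Op(A_1,\dots,A_r,B;C),\qquad r\geq 0.\]
\end{enumerate}
Then \(\Op\) is a closed symmetric monoidal structure on \(\Cat_n\).
\end{lemma}
\begin{proof}
By (a) the projection of \(\Op^\otimes\) to pointed finite sets is locally cocartesian. Let \((A_1,\dots,A_r)\to T\) be a universal operation. By (b) and induction on \(m\), the map
\[\Mul_\Op(T,B_1,\dots,B_m;C)\to\Mul_\Op(A_1,\dots,A_r,B_1,\dots,B_m;C)\]
is an equivalence. Hence locally cocartesian edges compose, and the projection is cocartesian by~\cite[Proposition 2.4.2.8]{HTT}. By (b), the functor \(-\otimes B\) has a right adjoint.
\end{proof}

\section{Decorated functors and decorated products}\label{sec:decorated}

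\subsection{Central idempotents}

Let \(\BB=\{1,e\}\) be the monoid with \(e^2=e\), and let \(\Idem\) be the corresponding category with one object. For an object \(\alpha\) of an \(\infty\)-category \(\M\), we denote by \(\Idem(\alpha)\) the space of \emph{coherent idempotents} on \(\alpha\), that is, of functors \(\Idem\to\M\) with value \(\alpha\). It does not change when \(\M\) is replaced by its idempotent completion. If \(\M\) is idempotent complete, it is the space of diagrams \(\beta\xrightarrow{s}\alpha\xrightarrow{r}\beta\) equipped with a homotopy \(rs\simeq\id\), see~\cite[\S4.4.5]{HTT}.

In general \(\Idem(\alpha)\) is far from discrete. The situation is different for idempotents which extend to the whole category.

\begin{lemma}\label{l:rigid}
Let \(\epsilon\) be a coherent idempotent on the identity functor of \(\M\), and let \(\alpha\in\M\). The components of \(\Idem(\alpha)\) whose underlying endomorphism is homotopic to \(\epsilon_\alpha\) form a contractible space.
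\end{lemma}
\begin{proof}
We may assume that \(\M\) is idempotent complete, so that \(\epsilon\) splits as \(\id\xrightarrow{r}R\xrightarrow{s}\id\). By naturality, both \(\epsilon_{R\alpha}\) and \(R(\epsilon_\alpha)\) are homotopic to \(r_\alpha\epsilon_\alpha s_\alpha\simeq\id\). It follows that \(rR\), \(Rr\), \(sR\) and \(Rs\) are equivalences. By~\cite[Proposition 5.2.7.4]{HTT} and its dual, \(r\) exhibits \(R\) as a localization and \(s\) exhibits it as a colocalization.

Let \((\beta,r',s')\) be a retraction diagram with \(s'r'\simeq\epsilon_\alpha\). Then \(r_\alpha s'\) and \(r's_\alpha\) are inverse equivalences between \(\beta\) and \(R\alpha\), and \((r_\alpha s')r'\simeq r_\alpha\). So \(r'\) is a localization morphism of \(\alpha\). The space of these is contractible, and we may take \(r'=r_\alpha\). The remaining data form the fibre over the identity of
\[r_\alpha\circ-\colon\Map(R\alpha,\alpha)\to\Map(R\alpha,R\alpha).\]
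This map is left inverse to \(s_\alpha\circ-\), which is an equivalence because \(s\) is a colocalization. Hence the fibre is contractible.
\end{proof}

\begin{define}
Let \(h\) be an object of \(D\in\Cat_\omega\). The space of \emph{central idempotents} of \(h\) is
\[I(h)=\Idem(\id_h),\]
computed in the underlying \(\infty\)-category of \(D(h,h)\). For a functor \(\Phi\colon X\to D\) we define \(I(\Phi)\) by regarding \(\Phi\) as an object of \(\Fun(X,D)\).
\end{define}

Let \(K\) be the pushout of \([0]\leftarrow\Sigma[0]\to\Sigma\Idem\). It is a pointed \(2\)-category, and \(I(\Phi)\) is the space of extensions of \(\Phi\) to \(X\times K\). In particular, \(I(\Phi)\) takes colimits in \(X\) and limits in \(D\) to limits. Recall that a \emph{semilattice} is a commutative monoid all of whose elements are idempotent. In a semilattice, \(ab=1\) implies \(a=b=1\).

\begin{cor}\label{c:discrete}
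The space \(I(h)\) is discrete and is naturally a semilattice. It is trivial if \(D\) is an \(\infty\)-category. The same holds for \(I(\Phi)\).
\end{cor}
\begin{proof}
Any \(e\in I(h)\) gives, by multiplication, a coherent idempotent on the identity functor of \(D(h,h)\), whose value at \(\id_h\) is \(e\). By Lemma~\ref{l:rigid}, \(I(h)\) is therefore a subset of the commutative monoid \(\pi_0\End(\id_h)\). It consists of idempotents. It is a submonoid, since the product of \(e\) and \(e'\) underlies the functor \(\Idem\to D(h,h)\times D(h,h)\to D(h,h)\). If \(D\) is an \(\infty\)-category then \(\pi_0\End(\id_h)\) is a group.
\end{proof}

The next lemma says that any two central idempotents commute, in a unique way.

\begin{lemma}\label{l:commute}
For every functor \(\Psi\colon X\times K\to D\), the restriction \(I(\Psi)\to I(\Psi|_X)\) is a bijection.
\end{lemma}
\begin{proof}
Replacing \(D\) by \(\Fun(X,D)\), we may assume that \(X\) is a point, with image \(h\). Let \(\M\) be the underlying \(\infty\)-category of \(D(h,h)\). For \(Y=[0]\) and \(Y=\Idem\), let \(F_Y\colon Y\to\M\) be the functor determined by \(\Psi\). It sends the only object of \(Y\) to \(\id_h\). By~\eqref{e:end} we have
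\[I(\Psi|_{\Sigma Y})\simeq I(h)\times_{\Idem(F_Y)}I(h),\]
where the two maps are given by left and right multiplication on \(\Fun(Y,\M)\). In view of the pushout defining \(K\), it is enough to show that this set is the diagonal of \(I(h)\times I(h)\) in both cases.

By Lemma~\ref{l:rigid}, the fibre over \((e_0,e_1)\) is a point if the induced endomorphisms \(\epsilon_0,\epsilon_1\) of \(F_Y\) are homotopic, and is empty otherwise. If they are homotopic, evaluation at the object of \(Y\) gives \(e_0=e_1\). Conversely, suppose that \(e_0=e_1\). Pass to the idempotent completion of \(\M\) and split \(\epsilon_0\) as \(F_Y\to R\to F_Y\). Multiplication by \(e_1\) acts on \(R\) by an idempotent. At the object of \(Y\) this is the action of \(e_0\) on its own image, which is an equivalence. An invertible idempotent is homotopic to the identity, and so \(\epsilon_1\epsilon_0\simeq\epsilon_0\) by naturality. Symmetrically \(\epsilon_0\epsilon_1\simeq\epsilon_1\). The two endomorphisms commute, again by naturality, and hence they are homotopic.
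\end{proof}

\subsection{Invariant and additive sections}

From now until the end of \S\ref{sec:decorated} we assume that \(4\leq n\leq\omega\). We apply \(I\) to families of \(2\)-cells \(\gamma\colon X\to C_{1,1}\) in an \(n\)-category \(C\). For a single \(2\)-cell \(\gamma\), the elements of \(I(\gamma)\) are idempotent \(4\)-cells on the identity of \(\gamma\).

Let \(\Gamma\) be a grid in \(C\). Since \(I\) preserves limits and is trivial on spaces, we have \(I(\Gamma)=\prod_cI(\Gamma_c)\). Composition in \(C\) therefore gives \emph{transport} homomorphisms
\[\tau_{\Gamma,c}\colon I(\Gamma_c)\to I(|\Gamma|).\]
They commute with functors \(C\to C'\) and with restriction in \(X\). The bisimplicial identities give:
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item Transport is transitive: if a grid is composed block by block, then transport from a position to the total composite is transport to the composite of its block, followed by transport from there.
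\end{enumerate}
Every transport is a composite of \emph{elementary} ones, namely those induced by the operations \(\gamma\circ-\), \(-\circ\gamma\), \(v-\) and \(-u\), for a \(2\)-cell \(\gamma\) and \(1\)-cells \(u,v\). Indeed, horizontal composition with a \(2\)-cell is a whiskering followed by a vertical composition. This can be done in two ways, which induce the same transport by the interchange law.

Now let \(\varphi\colon A_1\times\dots\times A_r\to C\) be a functor. Take a grid \(\Gamma\) in \(A_l\), a position \(c\), and families \(\gamma_j\) in the other variables, all over the same \(X\). We form a grid in the product by placing each \(\gamma_j\) in position \(c\) and padding it with identities. Transport along its image under \(\varphi\) is a homomorphism
\[\tau_{\Gamma,c}\colon I(\varphi(\dots,\Gamma_c,\dots))\to I(\varphi(\dots,|\Gamma|,\dots)),\]
which we call \emph{transport in the variable \(A_l\)}. It satisfies (T1), and also:
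\begin{enumerate}[label=(T\arabic*),leftmargin=*,start=2]
\item Transports in different variables \(A,B\) commute. If \((\Gamma,\Gamma')\) is a grid in \(A\times B\), then \(\tau_{\Gamma,c}\tau_{\Gamma',c}\) is the transport \(\tau_{(\Gamma,\Gamma'),c}\) in the single variable \(A\times B\).
\end{enumerate}
It suffices to check (T2) for elementary transports. For two vertical compositions on the same side it follows from \((\alpha,1)\circ(1,\beta)\simeq(\alpha,\beta)\simeq(1,\beta)\circ(\alpha,1)\), and on opposite sides from associativity. Two whiskerings are treated in the same way. In the mixed case one uses that whiskering distributes over vertical composition.

In these verifications, and in those below, the cells involved in each variable form a diagram indexed by an object of \(\Theta_2\). The identifications between their composites are therefore canonical, and we suppress them.

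\begin{define}
A \emph{section} of \(\varphi\) is an element \(s\in I(\varphi_{1,1})\), where \(\varphi_{1,1}\) is the functor \(\prod_l(A_l)_{1,1}\to C_{1,1}\). We write \(s(\gamma)\) for its restriction to a family \(\gamma\), omitting the variables which play no role. We say that \(s\) is
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{invariant in \(A_l\)} if \(s(|\Gamma|)=\tau_{\Gamma,c}\,s(\Gamma_c)\) for every grid \(\Gamma\) in \(A_l\) and every position \(c\);
\item \emph{additive in \(A_l\)} if \(s(|\Gamma|)=\prod_c\tau_{\Gamma,c}\,s(\Gamma_c)\) for every grid \(\Gamma\) in \(A_l\).
\end{enumerate}
\end{define}

Grids without positions show that an additive section is trivial on identity \(2\)-cells. Consequently, additive sections commute with whiskering by \(1\)-cells. Both properties are stable under products of sections, under pullback along functors \(A'_l\to A_l\), and under pushforward along functors \(C\to C'\).

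In the next two lemmas the variables which are not mentioned are parameters. We identify an object \(b\) with the identity \(2\)-cell of \(\id_b\).

\begin{lemma}\label{l:invariant}
A section which is invariant in a variable \(B\) is determined by its values \(t(b)\) on the space of objects of \(B\). An element \(t\) over this space arises in this way if and only if
\begin{equation}\label{e:compatible}
(g-)_*\,t(b)=(-g)_*\,t(b')\qquad\text{for every \(1\)-cell } g\colon b\to b'.
\end{equation}
\end{lemma}
\begin{proof}
For an invariant section \(s\), both sides of~\eqref{e:compatible} equal \(s(\id_g)\). Moreover, for every family \(\beta\colon g\Rightarrow g'\) we must have
\[s(\beta)=(\beta\circ-)_*(g-)_*\,t(b).\]
Conversely, given \(t\), define \(s\) by this formula. We check invariance under the elementary transports. For \(\gamma\circ-\) and \(v-\) it follows from (T1). For \(-\circ\gamma\), with \(\gamma\colon g''\Rightarrow g\), it follows from the interchange law
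\[(-\circ\gamma)_*(g-)_*\,t(b)=(\gamma\circ-)_*(g''-)_*\,t(b).\]
For \(-u\) it follows from~\eqref{e:compatible} applied to \(u\).
\end{proof}

The following decomposition is the source of the associativity of our products.

\begin{lemma}\label{l:decompose}
A section \(s\) is additive in the variable \(A\times B\) if and only if it is a product \(s_As_B\), where \(s_A\) is additive in \(A\) and invariant in \(B\), while \(s_B\) is additive in \(B\) and invariant in \(A\). The factors are unique, and are determined by
\[s_A(\alpha,b)=s(\alpha,b),\qquad s_B(a,\beta)=s(a,\beta).\]
The section \(s\) is additive, respectively invariant, in a further variable if and only if both factors are.
\end{lemma}
\begin{proof}
Suppose that \(s_A\) is additive in \(A\) and invariant in \(B\), and let \((\Gamma,\Gamma')\) be a grid in \(A\times B\). By (T2),
\[s_A(|\Gamma|,|\Gamma'|)=\prod_c\tau_{\Gamma,c}\,s_A(\Gamma_c,|\Gamma'|)=\prod_c\tau_{(\Gamma,\Gamma'),c}\,s_A(\Gamma_c,\Gamma'_c).\]
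So \(s_A\) is additive in \(A\times B\), and the same goes for \(s_B\) and for \(s_As_B\). Since \(s_B(\alpha,b)=1=s_A(a,\beta)\), the displayed formulas for the factors hold. They imply uniqueness by Lemma~\ref{l:invariant}.

Conversely, let \(s\) be additive in \(A\times B\). The values \(s(\alpha,b)\) satisfy~\eqref{e:compatible}, since both sides equal \(s(\alpha,\id_g)\). They thus extend to a section \(s_A\) which is invariant in \(B\), with \(s_A(\alpha,\id_g)=s(\alpha,\id_g)\). By (T2), \(s_A\) is additive in \(A\) and inherits the properties of \(s\) in the further variables. Define \(s_B\) likewise. For \(\alpha\colon f\Rightarrow f'\) and \(\beta\colon g\Rightarrow g'\), additivity applied to \((\alpha,\beta)\simeq(\id_{f'},\beta)\circ(\alpha,\id_g)\) gives
\[s(\alpha,\beta)=(\beta\circ-)_*\,s_A(\alpha,\id_g)\cdot(-\circ\alpha)_*\,s_B(\id_{f'},\beta)=s_A(\alpha,\beta)\,s_B(\alpha,\beta).\qedhere\]
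\end{proof}

\begin{rem}
It is essential to work with \(2\)-cells. An additive function on the \(1\)-cells of \(A\times B\) only satisfies the single relation \(s(f,b')s(a,g)=s(a',g)s(f,b)\), which does not make \(s(f,b)\) invariant in \(b\). Together with the two dimensions needed for Corollary~\ref{c:discrete}, this accounts for the hypothesis \(n\geq4\).
\end{rem}

Invariant sections are the central idempotents of functor categories.

\begin{lemma}\label{l:functor}
Let \(\mu\colon X\to\Fun(B,C)_{1,1}\) be a family. The map \(e\mapsto\ev_*(e,1)\) is a bijection from \(I(\mu)\) to the set of elements of \(I(X\times B_{1,1}\to C_{1,1})\) which are invariant in \(B\).
\end{lemma}
\begin{proof}
The element \(\ev_*(e,1)\) is invariant because \(\ev\) commutes with transport. Both sides take colimits in \(X\) to limits, so we may assume that \(X\) is a globe. Then \(\mu\) is a family of \(2\)-cells between fixed transformations \(F\Rightarrow G\). By Lemma~\ref{l:invariant}, we must show that \(I(\mu)\) is the set of collections \(t(b)\in I(\mu_b)\) satisfying~\eqref{e:compatible}.

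This is trivial for \(B=D_0\). Let \(B=\Sigma Y\) with \(Y\) a globe. By~\eqref{e:end},
\[I(\mu)=I(\mu_0)\times_{I(\nu)}I(\mu_1),\]
where \(\nu\) is a family of \(1\)-cells in \(\Fun(Y,C(F0,G1))\). Its value at an object \(y\in Y\) is the family \(\mu(\id_y)\) which appears in~\eqref{e:compatible}. So it suffices to see that \(I(\nu)\to\prod_yI(\nu_y)\) is injective. If \(Y\) is a point this is clear. Otherwise \(Y\) is again a suspension, and~\eqref{e:end} exhibits \(I(\nu)\) as a fibre product of \(I(\nu_0)\) and \(I(\nu_1)\) over a set. This proves the claim for globes.

Finally, \(I(\mu)\) takes colimits in \(B\) to limits. The claim thus follows for the objects of \(\Theta_n\). For general \(B\), an element of \(I(\mu)\) is a compatible choice of elements over all \(\theta\to B\) with \(\theta\in\Theta_n\). By the previous case this is the same as a collection \(t(b)\) satisfying~\eqref{e:compatible}.
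\end{proof}

\subsection{Decorated functors}

Fix a small set \(S\).

\begin{define}\label{d:decoration}
A \emph{decoration} of \(\varphi\colon A_1\times\dots\times A_r\to C\) consists of a section \(s^\sigma_{ij}\) of \(\varphi\) for every \(\sigma\in S\) and every two-element subset \(\{i,j\}\subseteq\{1,\dots,r\}\). The section \(s^\sigma_{ij}\) is required to be additive in \(A_i\) and in \(A_j\), and invariant in all the other variables.
\end{define}

Decorations form a set, which is a singleton when \(r\leq1\). The index \(\sigma\) plays no role in the arguments, and we omit it.

\begin{example}\label{ex:square}
Let \(\alpha\) be the non-identity \(2\)-cell of \(D_2\). A grid in \(D_2\) either consists of identities or is obtained by padding \(\alpha\) with identities. Hence a decoration of \(\varphi\colon D_2\times D_2\to C\) is the same as an arbitrary \(S\)-tuple of elements of \(I(\varphi(\alpha,\alpha))\).
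\end{example}

We now explain how to compose decorated functors. Let \(\psi\colon B_1\times\dots\times B_m\to C\) have decoration \(d\). For \(1\leq p\leq m\), let \(\varphi_p\colon\prod_{i\in J_p}A_i\to B_p\) have decoration \(s^p\). We decorate \(\psi(\varphi_1,\dots,\varphi_m)\) as follows.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If \(i,j\in J_p\), we let \(s_{ij}=\psi_*(1,\dots,s^p_{ij},\dots,1)\). It has the required properties because \(\psi\) commutes with transport.
\item For \(p\neq q\), the pullback of \(d_{pq}\) is additive in the two variables \(\prod_{J_p}A_i\) and \(\prod_{J_q}A_j\), and is invariant in the others. By Lemma~\ref{l:decompose} it is uniquely a product of sections \(s_{ij}\), for \(i\in J_p\) and \(j\in J_q\), with the required properties.
\end{enumerate}
By Lemma~\ref{l:invariant}, the section \(s_{ij}\) is determined by its values on families \(\alpha\) in \(A_i\) and \(\beta\) in \(A_j\), with objects in the other variables. In the two cases these values are
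\[\psi_*\bigl(s^p_{ij}(\alpha,\beta)\bigr)\qquad\text{and}\qquad d_{pq}\bigl(\varphi_p\alpha,\varphi_q\beta\bigr).\]
So in any iterated composite, \(s_{ij}\) comes from the unique functor at which the variables \(i\) and \(j\) first meet. It is pulled back along the earlier functors and pushed forward along the later ones. This shows that composition is associative and unital. It is also compatible with permutations, since no ordering of the variables has been used.

\begin{define}
Let \(\Cat_n^\times\) be the \(\infty\)-operad given by the cartesian product. A morphism of \(\Cat_n^\times\) is a tuple of functors of several variables, and we decorate it by decorating each of them. We let \(\Op_S^\otimes\) be the simplicial space whose \(k\)-simplices are strings of \(k\) composable decorated morphisms.
\end{define}

This is levelwise a covering space of the nerve of \(\Cat_n^\times\). For this reason the associativity and unitality just checked are all that is needed to define the simplicial structure, and it is a Segal space. Equivalences and inert morphisms have unique decorations, and composing with them leaves decorations unchanged. It follows that \(\Op_S^\otimes\) is complete and is an \(\infty\)-operad. Its underlying \(\infty\)-category is \(\Cat_n\), and \(\Mul_{\Op_S}(A_1,\dots,A_r;C)\) is the space of decorated functors \(A_1\times\dots\times A_r\to C\).

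\subsection{The decorated product as a closed monoidal structure}

We can now state our main result.

\begin{thm}\label{t:main}
For \(4\leq n\leq\omega\) and every small set \(S\), the \(\infty\)-operad \(\Op_S\) is a closed symmetric monoidal structure \(\otimes_S\) on \(\Cat_n\).
\end{thm}

Before turning to the proof, we draw the announced consequence.

\begin{cor}\label{c:class}
If \(S\) is non-empty then \(\otimes_S\) is not equivalent to the cartesian product. The closed symmetric monoidal structures on \(\Cat_n\) do not form a small set up to equivalence, even up to equivalence of the underlying monoidal structures.
\end{cor}
\begin{proof}
Let \(C\) be the strict \(4\)-category with one cell in each dimension \(\leq3\) and with \(\BB\) as its monoid of \(4\)-cells. Its \(2\)-core is a point, so that \(\Map(D_2\times D_2,C)\) is contractible. Its only \(2\)-cell has \(I=\BB\). By Example~\ref{ex:square},
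\[\Map(D_2\otimes_SD_2,C)\simeq\BB^S.\]
A monoidal structure equivalent to a cartesian one is itself cartesian, and so the first claim follows.

Choose a regular cardinal \(\lambda\) such that \(D_2\) and \(C\) are \(\lambda\)-compact. For any monoidal structure, consider the supremum of the cardinalities of \(\pi_0\Map(X\otimes Y,Z)\) over all \(\lambda\)-compact \(X,Y,Z\). This is a small cardinal, and it is invariant under monoidal equivalences. For \(\otimes_S\) it is at least \(2^{|S|}\), so it takes unboundedly many values.
\end{proof}

The main step in the proof of Theorem~\ref{t:main} is the construction of the internal hom. It has the same objects and \(1\)-cells as \(\Fun(B,C)\), but its \(2\)-cells carry labels.

\begin{prop}\label{p:hom}
For all \(n\)-categories \(B,C\) there is a functor of \(n\)-categories \(\pi\colon\Fun_S(B,C)\to\Fun(B,C)\) with the following properties.
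\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The space of lifts along \(\pi\) of a functor \(A\to\Fun(B,C)\) is naturally equivalent to the set of decorations of the adjoint functor \(A\times B\to C\).
\item For every family \(\mu'\) of \(2\)-cells of \(\Fun_S(B,C)\), the map \(\pi_*\colon I(\mu')\to I(\pi\mu')\) is bijective.
\end{enumerate}
\end{prop}
\begin{proof}
Write \(E=\Fun(B,C)\). For a family \(\mu\colon X\to E_{1,1}\), let \(M(\mu)\) be the semilattice of \(S\)-tuples of elements of \(I(X\times B_{1,1}\to C_{1,1})\) which are additive in \(B\). It is enough to impose additivity on the universal grids. So \(M(\mu)\) is an equalizer
\begin{equation}\label{e:equalizer}
M(\mu)\longrightarrow I(X\times B_{1,1}\to C_{1,1})^S\rightrightarrows\prod_{k,m}I(X\times B_{k,m}\to C_{1,1})^S,
\end{equation}
and in particular takes colimits in \(X\) to limits. By (T2), transport in the variable \(E\) of \(\ev\colon E\times B\to C\) preserves additivity in \(B\). It thus gives homomorphisms \(\tau_{\Gamma,c}\colon M(\Gamma_c)\to M(|\Gamma|)\) for every grid \(\Gamma\) in \(E\).

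Let \(E'_{k,m}\to E_{k,m}\) be the object of \((\Cat_{n-2})_{/E_{k,m}}\) which represents the functor \(\Gamma\mapsto\prod_cM(\Gamma_c)\). It exists because this functor takes colimits to limits. We think of its elements as grids with a label at each position. A bisimplicial operator takes \(\Gamma\) to a grid each of whose cells is the composite of a block of cells of \(\Gamma\), possibly empty. We label such a cell by the product of the transports of the labels in its block. By (T1), and because transports are homomorphisms of commutative monoids, this rule is functorial. Since the labels form sets, there is no higher coherence to check. We obtain a bisimplicial object \(E'\) over \(E\).

By construction \(E'\) is Segal in both variables, and \(E'_{k,m}=E_{k,m}\) when \(km=0\). For completeness it remains to identify the invertible \(2\)-cells. If \((\mu,t)\) has an inverse \((\bar\mu,\bar t)\), then
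\[(\bar\mu\circ-)_*t\cdot(-\circ\mu)_*\bar t=1.\]
In a semilattice this forces \((\bar\mu\circ-)_*t=1\), and hence \(t=1\) since \(\bar\mu\) is invertible. So the invertible \(2\)-cells of \(E'\) are those of \(E\) with the trivial label, and \(E'\) is complete because \(E\) is. We put \(\Fun_S(B,C)=E'\).

A lift of \(A\to E\) is a labelling of all grids of \(A\) which is compatible with the bisimplicial operators. It is determined by the label of the universal family \(A_{1,1}\), and compatibility says exactly that this label is additive in \(A\). This proves (i).

For (ii), let \(\mu'=(\mu,t)\), and let \(e\in I(\mu)\) be given by an extension \(\tilde\mu\colon X\times K\to E_{1,1}\). The fibre of \(\pi_*\) over \(e\) is the fibre of \(M(\tilde\mu)\to M(\mu)\) over \(t\). This last map is bijective, by Lemma~\ref{l:commute} applied to each term of~\eqref{e:equalizer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
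We verify the conditions of Lemma~\ref{l:criterion}.

(a) Fix \(A_1,\dots,A_r\), with product \(A\). For a family \(\gamma\colon X\to A_{1,1}\), the space of pairs consisting of \(\varphi\colon A\to C\) and an element of \(I(\varphi\gamma)\) is
\[\Map(A,C)\times_{\Map(X,C_{1,1})}\Map(X\times K,C_{1,1}).\]
This is an accessible, limit-preserving functor of \(C\). The space of decorated functors is obtained from such spaces by small products and equalizers over \(\Map(A,C)\), naturally in \(C\). It is thus accessible and limit-preserving in \(C\), and hence corepresentable.

(b) By Proposition~\ref{p:hom}(i), the identity of \(\Fun_S(B,C)\) determines a decoration of \(\ev\colon\Fun_S(B,C)\times B\to C\). Composition with it is a map
\[\Mul_{\Op_S}(A_1,\dots,A_r;\Fun_S(B,C))\to\Mul_{\Op_S}(A_1,\dots,A_r,B;C)\]
over \(\Map(A\times B,C)\). Fix a functor \(\varphi\colon A\times B\to C\), with adjoint \(\bar\varphi\colon A\to\Fun(B,C)\), and compare the fibres over it.

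On the left we have a lift \(\varphi'\) of \(\bar\varphi\) and a decoration \((t_{ij})\) of \(\varphi'\). On the right we have sections \(s_{iB}\) for \(1\leq i\leq r\), and sections \(s_{ij}\) for \(1\leq i<j\leq r\). By Proposition~\ref{p:hom}(i), the lift \(\varphi'\) is the same as an \(S\)-tuple of sections of \(\varphi\) which are additive in \(A\) and in \(B\). By rule (2) for composition, the \(s_{iB}\) are the factors of these sections. So \(\varphi'\mapsto(s_{iB})\) is a bijection, by Lemma~\ref{l:decompose}. (For \(r=0\) both sides are singletons.)

Now fix \(\varphi'\). By rule (1) we have \(s_{ij}=\ev_*(\pi_*t_{ij},1)\). By Proposition~\ref{p:hom}(ii) and Lemma~\ref{l:functor}, for every family \(\gamma\) in \(A\) this formula identifies \(I(\varphi'\gamma)\) with the set of elements of \(I(\varphi(\gamma,-))\) which are invariant in \(B\). These bijections commute with restriction, with products and with transport in the variables \(A_l\). They therefore preserve and reflect additivity and invariance in each \(A_l\). Hence \((t_{ij})\mapsto(s_{ij})\) is a bijection as well.
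\end{proof}

\begin{rem}
The new products are invisible in low dimensions. Trivial decorations give a natural functor \(A\otimes_SB\to A\times B\). It is an equivalence if \(A\) or \(B\) is an \(\infty\)-category, since additive sections are trivial on identities. Moreover, it induces an equivalence on spaces of functors into any \(3\)-category \(C\), since \(I\) is trivial on \(C_{1,1}\).
\end{rem}

\section{Directed spheres and the commutativity of Gray products}\label{sec:spheres}

The products of \S\ref{sec:decorated} share one feature with the Gray product: \(D_2\otimes_SD_2\) contains non-invertible \(4\)-cells. These cells are idempotent, whereas the Gray product of two globes has a free top cell. In this section we show that no symmetric product can have this stronger feature.

\subsection{Directed spheres}

\begin{define}
For \(1\leq m\leq n\), the \emph{directed sphere} \(\vS^m\) is the pointed \(n\)-category \(D_m/\partial D_m\).
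\end{define}

Its classifying space is \(S^m\), and it corepresents the space of \(m\)-fold endomorphisms of the base point.

\begin{lemma}\label{l:aut}
The space of pointed automorphisms of \(\vS^m\) is contractible.
\end{lemma}
\begin{proof}
By the delooping theorem~\cite[\S6.3]{GH}, the functor sending a pointed \(n\)-category to the \(\EE_m\)-monoid of \(m\)-fold endomorphisms of its base point has a fully faithful left adjoint. The sphere \(\vS^m\) is the image of the free \(\EE_m\)-monoid on one generator. Its pointed endomorphisms therefore form the space \(\coprod_j\mathrm{Conf}_j(\mathbb R^m)/\Sigma_j\), and composition multiplies the indices \(j\). The invertible ones form the component \(j=1\).
\end{proof}

Given a closed \(\EE_d\)-monoidal structure on \(\Cat_n\), pointed \(n\)-categories inherit one, which we denote by \(\wedge\). For the Gray product, smashing with \(\vS^1\) is the reduced suspension~\cite{Masuda}, and so \(\vS^p\wedge\vS^q\simeq\vS^{p+q}\) whenever \(p+q\leq n\). All closed structures become the same after stabilization:

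\begin{lemma}\label{l:stable}
For any closed \(\EE_d\)-monoidal structure on \(\Cat_n\), the functor \(X\mapsto\Sigma^\infty|X|\) from pointed \(n\)-categories to spectra is \(\EE_d\)-monoidal. Here \(|X|\) is the classifying space and spectra carry the usual smash product.
\end{lemma}
\begin{proof}
Let \(G\) be a colimit-preserving functor from \(\Cat_n\) to a presentable stable \(\infty\)-category, with right adjoint \(R\). For every object \(a\) and every \(j<n\), the complete Segal space \([k]\mapsto\Map(\Sigma^j[k],Ra)\) underlies a Segal object in spectra. A Segal object in a stable \(\infty\)-category is a groupoid object, so this Segal space is constant. Hence \(Ra\) is a space, and \(G\) factors uniquely through \(X\mapsto|X|\).

It follows that the terminal object induces an equivalence \(\Sp\to\Cat_n\otimes\Sp\), where \(\otimes\) denotes the tensor product of presentable \(\infty\)-categories. By Lemma~\ref{l:unit} this equivalence is the unit map of the \(\EE_d\)-algebra \(\Cat_n\otimes\Sp\), and so it is \(\EE_d\)-monoidal. The functor in the statement is its inverse, precomposed with the \(\EE_d\)-monoidal functor from pointed \(n\)-categories to \(\Cat_n\otimes\Sp\).
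\end{proof}

\subsection{The Radon--Hurwitz bound}

Write \(p=2^{4a+b}c\) with \(c\) odd and \(0\leq b\leq3\). The \emph{Radon--Hurwitz number} of \(p\) is \(\rho(p)=8a+2^b\). The maximal number of linearly independent vector fields on \(S^{p-1}\) is \(\rho(p)-1\). We will use Adams' theorem in the following form~\cite{AdamsVF,AdamsJ}. If \(L\) is the tautological line bundle on \(\mathbb{RP}^{d-1}\), then the sphere bundle of \(L^{\oplus p}\) is stably fibre homotopy trivial if and only if \(d\leq\rho(p)\).

\begin{thm}\label{t:bound}
Let \(p\geq1\) and \(2p\leq n\leq\omega\). Suppose that \(\Cat_n\) is given a closed \(\EE_d\)-monoidal structure for which there is a pointed equivalence \(\vS^p\wedge\vS^p\simeq\vS^{2p}\). Then \(d\leq\rho(p)\). In particular, the structure is not symmetric.
\end{thm}
\begin{proof}
By restriction we may assume that \(d\) is finite. Every object \(X\) of an \(\EE_d\)-monoidal \(\infty\)-category determines a family of objects with fibre \(X\otimes X\), parametrized by \(\EE_d(2)_{h\Sigma_2}\simeq\mathbb{RP}^{d-1}\). This construction is preserved by \(\EE_d\)-monoidal functors. For \(X=\vS^p\) the fibre is \(\vS^{2p}\), and so the family is constant by Lemma~\ref{l:aut}.

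By Lemma~\ref{l:stable}, the corresponding family for the spectrum \(\Sigma^\infty S^p\) is then constant as well. The transposition acts on \(S^p\wedge S^p\) through \(p\) copies of the regular representation of \(\Sigma_2\). So this family is the stable sphere bundle of \((\mathbb R\oplus L)^{\oplus p}\), and Adams' theorem gives \(d\leq\rho(p)\).
\end{proof}

\begin{rem}
For odd \(p\) the theorem excludes a braiding, and the Gray product shows that this is optimal. For \(p=2,4,8\) it leaves room for \(\EE_2\)-, \(\EE_4\)- and \(\EE_8\)-monoidal structures. When \(d\leq\rho(p)\), a Clifford module structure on \(\mathbb R^p\) gives a family of pairwise transverse \(p\)-planes in \(\mathbb R^{2p}\) parametrized by \(\mathbb R^d\). In terms of string diagrams, this is the geometry one would expect such a product to have. It suggests that the bound is always attained, but we have no proof of this.
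\end{rem}

\end{document}
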